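# The Logic of λP2: Adequacy and Inadequacy of Judgements-as-Types in Impredicative Frameworks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the formulas-as-types encoding, the Logical Framework LF proves exactly the theorems of minimal first-order logic, while the Calculus of Constructions proves higher-order sentences which are false. We settle the intermediate case, left open by Geuvers in 1993. The second-order dependent type theory λP2 is *not* conservative over second-order predicate logic, and no finite set of axioms closes the gap. We also determine the gap exactly: from any set of hypotheses, λP2 proves what second-order logic proves with one auxiliary sort carrying a pairing function. The same description holds for the Calculus of Constructions over extensional higher-order logic, once quantifiers are restricted to extensional predicates. It follows that λP2 is conservative over second-order arithmetic for all sentences. We discuss arithmetic, finite domains and well-orderable domains as case studies.

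## 1. Introduction

> *Asked to reason about a finite set, the framework quietly builds the natural numbers next to it.*

In this paper we determine which sentences of predicate logic become provable when LF [12] is extended with quantification over types.

The question is one of *adequacy*. It matters especially for frameworks designed to accept external evidence, such as the Lax Logical Framework of Honsell, Liquori, Maksimović and Scagnetto [13]. Suppose that an outside tool certifies a set $T$ of sentences, and that each certificate is recorded as an opaque constant. One would like the framework to derive the logical consequences of $T$, and nothing else.

In the direct encoding, sorts and formulas both become types. For first-order logic in LF this identification is harmless. For higher-order logic in the Calculus of Constructions λC it is not, as Berardi and Geuvers showed [2, 7]. For instance, if equivalent propositions are equal, then an inhabited sort $A$ equals $A\to A$, so every function on $A$ has a fixed point. Their counterexamples need predicates *of propositions*, and so are at least of third order. Geuvers [7] left open whether second-order logic is adequately encoded in λP2, the polymorphic extension of LF. We know of no later solution.

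In this paper:

1. we prove that λP2 is second-order logic plus an auxiliary sort with pairing, and prove the corresponding result for λC (Theorem 4.2);
2. we deduce adequacy for every theory which already has a pairing function (Theorem 5.1);
3. we answer Geuvers' question negatively, and show that the second-order theorems of λP2 are not finitely axiomatizable over second-order logic (Theorem 5.3).

### 1.1 Related work

The encodings considered here are those of the logic cube [1, 7]. For the first-order case see [2, 9]. The higher-order failure is analysed further in [8].

Otten and van den Berg [14] compare higher-order arithmetic with richer type theories, which have Σ-types and inductive types. For the proof-relevant reading of logic, they obtain conservativity for first-order sentences and failure at second order. Theorem 5.1 shows that for the pure calculi conservativity covers all second-order sentences.

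Several ingredients of our proof are known. Types are interpreted as sets of untyped programs, as in the models of Stefanova and Geuvers [15]. An absorbing dummy program is familiar from modified realizability. We use Engeler's graph model [4], a variant of Friedman's translation [5], and the Böhm–Berarducci encoding of trees [3]. What is new is that the model can be built over the sorts of an arbitrary theory, with inhabitation provably equivalent to truth, from assumptions which λP2 itself validates.

### 1.2 Some methodological remarks

A polymorphic proof can be instantiated at a sort and then used as a program. So if a sort has two distinct elements, the Church numerals can be told apart, and λP2 obtains an infinite domain even when every sort is finite. Gödel's theorem turns this into a failure of conservativity.

The main work is to show that nothing else is gained. We translate the type theory back into the logic so that every inhabited type contains one fixed program $\bullet$. This program witnesses every true formula, much as a single constant records external evidence in [13]. Other programs keep their computational behaviour, as they must, since they occur in types.

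## 2. The systems

A *signature* $\mathcal S$ has finitely many sorts $A_1,\dots,A_k$ and finitely many function and relation symbols on them. Domains are non-empty, so each $A_j$ comes with a constant $a_j$. *Types* $\alpha$ and *predicate types* $\pi$ are given by
$$\alpha::=A_j\mid\pi,\qquad \pi::=o\mid\alpha\to\pi .$$
Terms are built from variables and symbols by application, abstraction, $\to$ and $\forall$, and are taken modulo β. Formulas are the terms of type $o$.

The logic HOL is intuitionistic natural deduction for $\to$ and $\forall$. The logic SOL is its fragment in which predicates take only sorts as arguments. The other connectives have their usual second-order definitions, and $=$ is Leibniz equality. The logic EHOL is HOL with the extensionality axioms
$$(\forall\vec z.\,X\vec z\leftrightarrow Y\vec z)\to X=Y.$$
Classical logic is the single sentence $\forall p.\,\neg\neg p\to p$, so it may be included in any theory.

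**Definition 2.1 (Guarded quantifiers).** Let $\approx_{A_j}$ be equality, let $\approx_o$ be $\leftrightarrow$, and put
$$X\approx_{\alpha\to\pi}Y\;:=\;\forall x\,y{:}\alpha.\ x\approx_\alpha y\to Xx\approx_\pi Yy .$$
The term $P^E$ is obtained from $P$ by restricting each predicate quantifier $\forall X$ to those $X$ with $X\approx X$.

At second-order types the guard is provable, so a second-order $\varphi$ is equivalent to $\varphi^E$.

The calculus λC is the pure type system with axiom $*:\square$ and all four product rules [1]. The calculus λP2 omits the rule $(\square,\square)$. Legal terms fall into three classes, each closed under reduction:

$$\begin{array}{ll}
\text{Kinds}&K::=*\mid\Pi x{:}\sigma.K\mid\Pi X{:}K.K'\\
\text{Constructors}&C,\sigma,\tau::=X\mid\Pi x{:}\sigma.\tau\mid\Pi X{:}K.\sigma\mid\lambda x{:}\sigma.C\mid CM\mid\lambda X{:}K.C\mid CC'\\
\text{Objects}&M,N::=x\mid\lambda x{:}\sigma.M\mid MN\mid\lambda X{:}K.M\mid MC .
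\end{array}$$

The forms $\Pi X{:}K.K'$, $\lambda X{:}K.C$ and $CC'$ do not occur in λP2. Both calculi satisfy confluence, subject reduction and the substitution lemma [1].

The context $\Gamma_{\mathcal S}$ declares $A_j:*$, $f:\vec B\to B$ and $R:\vec B\to *$ for the sorts and symbols of $\mathcal S$. A formula is read as a type by taking $o$ to be $*$ and $\forall$ to be $\Pi$. For a set $T$ of sentences, we write $T\Vdash\varphi$ if $\psi_1\to\dots\to\psi_n\to\varphi$ is inhabited in $\Gamma_{\mathcal S}$ for some $\psi_1,\dots,\psi_n\in T$. A subscript indicates the calculus.

We use two standard facts.

* **Soundness [1].** $T\vdash_{\rm SOL}\varphi$ implies $T\Vdash_{\lambda P2}\varphi$, and $T\vdash_{\rm HOL}\varphi$ implies $T\Vdash_{\lambda C}\varphi$.
* **Elimination of extensionality [6].** $T\vdash_{\rm EHOL}\varphi$ implies $T^E\vdash_{\rm HOL}\varphi^E$. The argument is intuitionistic: by induction every term $P^E$ respects $\approx$, and guarded Leibniz equality coincides with $\approx$ on guarded predicates.

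**Definition 2.2 (The theory Pair).** Extend $\mathcal S$ by a new sort $U$, a constant $\mathsf{nil}:U$, a binary function $\langle\cdot,\cdot\rangle$ on $U$, and functions $i_j:A_j\to U$. Put $\mathsf{triv}:=\forall u\,v{:}U.\ u=v$. The theory $\mathsf{Pair}$ consists of the universal closures of

* (P1) $i_j a=i_j b\to a=b$;
* (P2) $\langle x,y\rangle=\langle x',y'\rangle\to x=x'$ and $\langle x,y\rangle=\langle x',y'\rangle\to y=y'$;
* (P3) $\langle x,y\rangle=\mathsf{nil}\to\mathsf{triv}$.

The theory $\mathsf{Pair}^\bot$ has $\bot$ in place of $\mathsf{triv}$.

The weak form of (P3) is the one that λP2 can validate without knowing that some sort has two elements.

## 3. Encoding λP2 and λC in predicate logic

In this section "provable" means provable from $\mathsf{Pair}$, in SOL when the calculus is λP2 and in EHOL when it is λC.

### 3.1 An internal λ-algebra

Untyped λ-terms may contain the function symbols of $\mathcal S$ as constants.

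**Lemma 3.1.** There are a second-order formula $t\equiv s$ on $U$, and $U$-valued terms $t\cdot s$, $\bullet$ and $c_j(a)$ for $a:A_j$, with $c_j(a_j)=\bullet$. There is also, for each untyped λ-term $M$, a term $[M]$ built by $\cdot$ from closed terms and the free variables of $M$, with $[x]=x$ and $[MN]=[M]\cdot[N]$. These can be chosen so that SOL proves from $\mathsf{Pair}$:

* (L1) $\equiv$ is an equivalence relation and a congruence for $\cdot$.
* (L2) $[M]\equiv[N]$ whenever $M=_\beta N$. Moreover $[M[N/x]]\equiv[M]\,[[N]/x]$ for all $M,N$.
* (L3) $\bullet\cdot t\equiv\bullet$.
* (L4) $c(a)\equiv c(b)\to a=b$, and $[f]\cdot c(b_1)\cdots c(b_n)\equiv c(f\,\vec b)$.

We omit the subscript of $c$ when the sort is clear.

*Proof.* We first argue in $\mathsf{Pair}^\bot$.

*The graph model.* A *set* is a unary predicate on $U$, and sets are compared extensionally. *Lists* are inductively generated from $\mathsf{nil}$ by $l\mapsto\langle e,l\rangle$. The axioms justify recursion on lists. Hence each list $l$ has a set $|l|$ of entries, and lists can be concatenated. Put
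$$\mathsf{at}(u):=\langle\mathsf{nil},u\rangle,\qquad (l\Rightarrow e):=\langle\langle l,\mathsf{nil}\rangle,e\rangle .$$
These maps are injective and have disjoint ranges. For sets $X,Y$ and a definable operation $F$ on sets, with $l$ ranging over lists, define
$$X\cdot Y:=\{e\mid\exists l.\ |l|\subseteq Y\wedge(l\Rightarrow e)\in X\},\qquad \Lambda F:=\{\,l\Rightarrow e\mid e\in F(|l|)\}.$$
Call $F$ *continuous* if $F(Y)=\bigcup_{|l|\subseteq Y}F(|l|)$ for all $Y$. In that case $\Lambda F\cdot Y=F(Y)$.

Interpret application by $\cdot$ and abstraction by $\Lambda$. By induction on $M$, the denotation $[\![M]\!]$ is continuous in each variable and commutes with substitution. In the application case one concatenates finitely many lists, which does not require equality to be decidable. Consequently β-convertible terms have the same denotation.

*Constants.* Let $Q_u$ be the least set containing $\mathsf{at}(u)$ and closed under $e\mapsto(\mathsf{nil}\Rightarrow e)$. Then
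$$Q_u\cdot Y=Q_u,\qquad \mathsf{at}(v)\in Q_u\leftrightarrow v=u .$$
For $a:A_j$, let $\hat a$ be the list $(i_1a_1,\dots,i_ja,\dots,i_ka_k)$. The map $a\mapsto\hat a$ is injective, and $\hat a_j$ is the same term for all $j$.

Interpret a function symbol $f$ by applying $\Lambda$ in each argument to the continuous operation
$$\vec Y\mapsto\bigcup\{\,Q_{\widehat{f\vec b}}\mid\mathsf{at}(\hat b_m)\in Y_m\text{ for all }m\}.$$
Then $[\![f]\!]\cdot Q_{\hat b_1}\cdots Q_{\hat b_n}=Q_{\widehat{f\vec b}}$.

*Codes.* Let $0,1,2,\dots$ be the lists of $\mathsf{nil}$'s. Put
$$t\cdot s:=\langle0,\langle t,s\rangle\rangle,\qquad c_j(a):=\langle1,\hat a\rangle,\qquad\bullet:=c_j(a_j).$$
Give the combinators $\mathbf S,\mathbf K$ and the function symbols distinct codes $\langle m,\mathsf{nil}\rangle$ with $m\ge2$. Let $e\in D(t)$ be the least relation such that

* $D(t\cdot s)\supseteq D(t)\cdot D(s)$;
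* $D(\langle1,u\rangle)\supseteq Q_u$;
* $D(t)$ includes the denotation of $\mathbf S$, $\mathbf K$ or $f$ when $t$ is its code.

These clauses are monotone, and the code constructors are injective with disjoint ranges. So the inclusions are equalities.

Define $t\equiv s$ to mean $D(t)=D(s)$. Let $[M]$ be the code of the combinatory translation of $M$. That translation, read as a λ-term, is β-convertible to $M$. Hence $D([M])$ is $[\![M]\!]$ at the assignment $x\mapsto D(x)$, and (L1)–(L4) follow.

*From $\mathsf{Pair}^\bot$ to $\mathsf{Pair}$.* The derivations above use no relation symbol of $\mathcal S$. Restrict all their predicate variables to predicates $X$ satisfying $\mathsf{triv}\to\forall\vec x.\,X\vec x$. By induction, every translated formula follows from $\mathsf{triv}$. So instantiation of predicate quantifiers remains valid.

The translation of $\bot$ is equivalent to $\mathsf{triv}$. The translation of $x=y$ is equivalent to $x=y$, because the predicate $\lambda z.\,x=z$ satisfies the restriction: on $U$ by definition, and on $A_j$ by (P1). Thus $\mathsf{Pair}$ proves the translation of $\mathsf{Pair}^\bot$.

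Finally, (L1)–(L4) are universally quantified implications between statements of the forms $t\equiv s$ and $a=b$. They therefore hold with $\equiv$ replaced by its translation. ∎

### 3.2 Types as pointed predicates

To each kind we assign a predicate type:
$$*^\circ:=U\to o,\qquad(\Pi x{:}\sigma.K)^\circ:=U\to K^\circ,\qquad(\Pi X{:}K.K')^\circ:=K^\circ\to K'^\circ .$$
On $K^\circ$ we define a partial equivalence relation $\sim$, with one clause for each form of $K$:

$$\begin{array}{ll}
*&X\sim Y:=\big(\forall t\,s.\ t\equiv s\to(Xt\leftrightarrow Ys)\big)\wedge\big(\forall t.\ Xt\to X\bullet\big)\\
\Pi x{:}\sigma.K&F\sim G:=\forall t\,s.\ t\equiv s\to Ft\sim Gs\\
\Pi X{:}K.K'\quad&F\sim G:=\forall X\,Y.\ X\sim Y\to FX\sim GY .
\end{array}$$

Call $X$ *admissible* if $X\sim X$. The second conjunct of the first clause is *pointedness*. Both $K^\circ$ and $\sim$ are unaffected by substitution and reduction in $K$.

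The erasure $|M|$ of an object drops annotations, and all abstractions and applications involving constructors. Put $M^\circ:=[\,|M|\,]$. A constructor $C:K$ is translated to a term $C^\circ:K^\circ$ as follows:

$$\begin{array}{ll}
X^\circ:=X & A_j^\circ:=\lambda t.\ \exists a.\ t\equiv c_j(a)\\
(\lambda x{:}\sigma.C)^\circ:=\lambda x.\,C^\circ & R^\circ:=\lambda\vec v\,t.\ \exists\vec b.\ \vec v\equiv c(\vec b)\wedge R\,\vec b\\
(\lambda X{:}K.C)^\circ:=\lambda X.\,C^\circ\qquad & (\Pi x{:}\sigma.\tau)^\circ:=\lambda t.\ \forall x.\ \sigma^\circ x\to\tau^\circ(t\cdot x)\\
(CM)^\circ:=C^\circ M^\circ & (\Pi X{:}K.\sigma)^\circ:=\lambda t.\ \forall X.\ X\sim X\to\sigma^\circ t\\
(CC')^\circ:=C^\circ C'^\circ .
\end{array}$$

For λP2, every $K^\circ$ has the form $U\to\dots\to U\to o$. The whole translation then lies in SOL.

Two assignments are *related* if they give $\equiv$-related values to object variables and $\sim$-related values to constructor variables. An assignment is *admissible* if it is related to itself. Write $P\simeq P'$ if, provably, $P$ and $P'$ take $\sim$-related values at related assignments. This relation is symmetric and transitive.

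**Lemma 3.2.** For legal constructors:

1. $C^\circ\simeq C^\circ$;
2. $(C[M/x])^\circ\simeq C^\circ[M^\circ/x]$, and $(C[C'/X])^\circ$ is $C^\circ[C'^\circ/X]$;
3. if $C\to_\beta C'$, then $C^\circ\simeq C'^\circ$.

*Proof.* (1) We use induction on $C$. Variables and $R$ are immediate, and $A_j^\circ$ is pointed because $c_j(a_j)=\bullet$. Abstractions and applications follow from the definition of $\sim$ and (L1).

For $\Pi x{:}\sigma.\tau$, let $t\equiv s$ and extend both assignments by the same value of $x$. By induction the two readings of $\sigma^\circ x$ are equivalent, and so are $\tau^\circ(t\cdot x)$ at the first assignment and $\tau^\circ(s\cdot x)$ at the second. This gives the first conjunct. For pointedness, if $\tau^\circ$ holds of $t\cdot x$, then it holds of $\bullet$, and hence of $\bullet\cdot x$ by (L3).

For $\Pi X{:}K.\sigma$, extend both assignments by the same admissible $X$. Both conjuncts pass through the quantifier.

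(2) The second claim is syntactic. In the first, the two sides differ only in their object arguments, where $(N[M/x])^\circ$ stands opposite $N^\circ[M^\circ/x]$. These are $\equiv$-related by (L2), so the induction of (1) applies unchanged.

(3) If $C$ itself is the redex, use (1), (2) and β-conversion in the logic. Otherwise repeat the induction step of (1). A reduction inside an object leaves its erasure β-convertible, so (L2) applies. A reduction inside a kind or a λ-annotation does not change the translation. ∎

**Theorem 3.3 (Soundness of the encoding).** Let $M$ be an object with $\Gamma_{\mathcal S},\Delta\vdash M:\sigma$. Provably, $\sigma^\circ(M^\circ)$ holds at every admissible assignment which satisfies $\tau^\circ(x)$ for each object declaration $x:\tau$ in $\Delta$.

*Proof.* We use induction on the derivation, treating the symbols of $\mathcal S$ as constants.

* Variables and weakening are immediate. Function symbols are covered by (L4).
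* For $\lambda x{:}\sigma.M$, we have $(\lambda x{:}\sigma.M)^\circ\cdot x\equiv M^\circ$ by (L2). Translations of types respect $\equiv$ by Lemma 3.2(1).
* For $MN$, the hypotheses give $\tau^\circ[N^\circ/x](M^\circ\cdot N^\circ)$. Apply Lemma 3.2(2).
* For $\lambda X{:}K.M$, the translation is $M^\circ$, which does not contain $X$. Generalize over admissible $X$.
* For $MC$, instantiate with $C^\circ$, which is admissible by Lemma 3.2(1), and apply Lemma 3.2(2).
* For conversion, the two types have a common legal reduct. Apply Lemma 3.2(3). ∎

### 3.3 Inhabitation is truth

For a formula $\varphi$ over $\mathcal S$, read as a type, put $\|\varphi\|:=\varphi^\circ(\bullet)$. An *$A_j$-value* is a $t$ with $A_j^\circ(t)$. A *$\pi$-value* is an admissible element of $\pi^\circ$, where $\pi$ is read as a kind. By (L3) and pointedness, at admissible assignments we have

$$\|\varphi\to\psi\|\leftrightarrow(\|\varphi\|\to\|\psi\|),\qquad
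\|\forall x{:}\alpha.\varphi\|\leftrightarrow\big(\|\varphi\|\text{ for all }\alpha\text{-values }x\big).\tag{3.1}$$

Define $v\rhd x$, read "the value $v$ *represents* $x$", by recursion on the type of $x$. At a sort, $t\rhd a$ means $t\equiv c(a)$. At $\pi=\alpha_1\to\dots\to\alpha_n\to o$, with $n\ge0$, put
$$V\rhd X\;:=\;\text{for all values }\vec v\text{ and all }\vec x,\quad\vec v\rhd\vec x\to(V\vec v\,\bullet\leftrightarrow X\vec x).$$
This relation is invariant under $\equiv$ and $\sim$ on the left. Hence
$$X^\uparrow:=\lambda\vec v\,t.\ \exists\vec x.\ \vec v\rhd\vec x\wedge X\vec x,$$
which does not depend on $t$, is a $\pi$-value. Notice that $R^\circ$ is $R^\uparrow$.

**Proposition 3.4.** Let $\varphi$ be a second-order formula. SOL proves from $\mathsf{Pair}$ that $\|\varphi\|\leftrightarrow\varphi$, whenever the values of the free variables on the left represent those on the right.

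*Proof.* Each individual $a$ is represented by $c(a)$, and each value of a sort represents an individual. A predicate $X$ on sorts is represented by $X^\uparrow$, by the injectivity in (L4). Each value $V$ of such a predicate type represents $\lambda\vec b.\,V\,c(\vec b)\,\bullet$.

Now use induction on $\varphi$, taken in β-normal form. For an individual term $r$, (L4) gives $r^\circ\rhd r$. The atomic case is then the definition of $\rhd$. Implications and quantifiers follow from (3.1) and the preceding paragraph. ∎

At higher types a value need not represent anything, since it may distinguish two inhabited types. The guards of Definition 2.1 exclude exactly such values.

**Lemma 3.5.** For every type $\alpha$, EHOL proves from $\mathsf{Pair}$:

1. each $\alpha$-value represents at most one element;
2. each element is represented by some $\alpha$-value;
3. $\|v\approx_\alpha w\|$ holds iff the values $v$ and $w$ represent a common element.

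*Proof.* We use induction on $\alpha$. At sorts, use (L4) and Proposition 3.4. Let $\alpha=\alpha_1\to\dots\to\alpha_n\to o$.

(1) Suppose that $V$ represents $X$ and $Y$. Given $\vec x$, take $\vec v\rhd\vec x$ by induction. Then $X\vec x\leftrightarrow V\vec v\,\bullet\leftrightarrow Y\vec x$. Extensionality gives $X=Y$.

(2) By (1) at the types $\alpha_i$, the value $X^\uparrow$ represents $X$.

(3) Unfold $\|V\approx W\|$ using (3.1), the induction hypothesis, and Proposition 3.4 for $\leftrightarrow$. It says that
$$V\vec v\,\bullet\leftrightarrow W\vec w\,\bullet\quad\text{whenever }\vec v\text{ and }\vec w\text{ represent the same }\vec x .$$
This holds if $V$ and $W$ represent a common predicate. Conversely, if it holds, then both represent the predicate which is true of $\vec x$ when $V\vec v\,\bullet$ for some values $\vec v\rhd\vec x$. ∎

**Proposition 3.6.** For every higher-order sentence $\varphi$ over $\mathcal S$, EHOL proves $\|\varphi^E\|\leftrightarrow\varphi$ from $\mathsf{Pair}$.

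*Proof.* We show by induction on a term $P$ that $(P^E)^\circ\rhd P$, whenever the values of its free variables represent the corresponding elements. Symbols, implication and individual quantifiers are treated as in Proposition 3.4. Application and abstraction follow from the definition of $\rhd$.

By (3.1) and Lemma 3.5(3), a guarded quantifier ranges over exactly the values which represent some predicate. By Lemma 3.5(2), every predicate is represented. This gives the remaining case. ∎

## 4. The logical content of λP2 and λC

For the converse direction, we show that the type theory supplies the sort $U$ by itself.

**Proposition 4.1.** Let $T$ and $\varphi$ be over $\mathcal S$. If $T,\mathsf{Pair}\vdash_{\rm SOL}\varphi$, then $T\Vdash_{\lambda P2}\varphi$. The same holds for HOL and λC.

*Proof.* Let $\mathsf{Tr}$ be the least predicate on $U$ which contains $\mathsf{nil}$ and all $i_ja$ and is closed under pairing. It is definable in SOL. Restrict every quantifier $\forall x{:}U$ in the derivation to $\mathsf{Tr}$. This yields a derivation of $\varphi$ from $T$ and the restricted axioms of $\mathsf{Pair}$.

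By soundness and the substitution lemma, it now suffices to define the new symbols in $\Gamma_{\mathcal S}$ and inhabit the restricted axioms. Put
$$U:=\Pi Z{:}{*}.\ Z\to(A_1\to Z)\to\dots\to(A_k\to Z)\to(Z\to Z\to Z)\to Z,$$
and, omitting annotations,
$$\mathsf{nil}:=\lambda Z\,n\,\vec l\,p.\,n,\qquad i_ja:=\lambda Z\,n\,\vec l\,p.\,l_ja,\qquad\langle x,y\rangle:=\lambda Z\,n\,\vec l\,p.\,p\,(xZn\vec l\,p)\,(yZn\vec l\,p).$$
Functions out of $U$ can be defined by iteration, and their defining equations hold by β-conversion.

For (P1), define $r:U\to A_j$ by $r(i_ja)=a$, with value $a_j$ on the other constructors. Apply $r$ to both sides of the hypothesis.

For (P3), given $u,v:U$, define $h:U\to U$ to be $u$ on pairs and $v$ on the other constructors. Then $\langle x,y\rangle=\mathsf{nil}$ gives $u=v$.

For (P2), use the polymorphic product $U\times U$, and define $g:U\to U\times U$ by
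$$g\,\mathsf{nil}=(\mathsf{nil},\mathsf{nil}),\qquad g(i_ja)=(i_ja,\mathsf{nil}),$$
$$g\langle x,y\rangle=\big(\langle\mathsf{fst}(gx),\mathsf{fst}(gy)\rangle,\ \mathsf{fst}(gx)\big).$$
The induction principle in $\mathsf{Tr}(x)$ proves $\mathsf{fst}(gx)=x$. Hence $\mathsf{snd}(g\langle x,y\rangle)=x$ for $x$ in $\mathsf{Tr}$, which gives the first half of (P2). The second half is symmetric. ∎

**Theorem 4.2 (Main theorem).** Let $T\cup\{\varphi\}$ be any set of sentences over $\mathcal S$.

1. If all are second-order, then
$$T\Vdash_{\lambda P2}\varphi\iff T,\mathsf{Pair}\vdash_{\rm SOL}\varphi .$$
2. For sentences of any order,
$$T^E\Vdash_{\lambda C}\varphi^E\iff T,\mathsf{Pair}\vdash_{\rm EHOL}\varphi .$$
For second-order sentences the superscript $E$ may be omitted.

*Proof.* From right to left, use Proposition 4.1. In case (2), first eliminate extensionality. This leaves the second-order theory $\mathsf{Pair}$ unchanged up to equivalence.

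From left to right, let $\chi$ be $\psi_1\to\dots\to\psi_n\to\varphi$ with $\psi_i\in T$, and let $M$ inhabit $\chi$ in λP2. Theorem 3.3 gives $\chi^\circ(M^\circ)$. Pointedness gives $\|\chi\|$, and Proposition 3.4 gives $\chi$. For λC argue in the same way with $\chi^E$ and Proposition 3.6. ∎

**Corollary 4.3.** If $T\Vdash_{\lambda P2}\varphi$, or $T^E\Vdash_{\lambda C}\varphi^E$, then $\varphi$ is true in every full set-theoretic model of $T$.

*Proof.* Expand the model by taking $U$ to be the set of finite binary trees over its sorts. ∎

## 5. Case Studies

We write HA₂ and PA₂ for intuitionistic and classical second-order arithmetic, with full comprehension and induction, and PA for first-order Peano arithmetic.

### 5.1 Arithmetic and set theory

Say that $T$ *has pairing* if it proves $\mathsf{Pair}$ when $U$ is replaced by one of its own sorts and the new symbols by suitable terms.

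**Theorem 5.1 (Adequacy).** Suppose that $T$ has pairing. In the second-order case, $T\Vdash_{\lambda P2}\varphi$ iff $T\vdash_{\rm SOL}\varphi$. In general, $T^E\Vdash_{\lambda C}\varphi^E$ iff $T\vdash_{\rm EHOL}\varphi$.

*Proof.* Make the replacement in the derivation provided by Theorem 4.2. The converse implications are part of that theorem. ∎

Arithmetic has pairing, with $\mathsf{nil}:=0$ and $\langle x,y\rangle:=(x+y)^2+x+1$. Thus λP2 with the arithmetical axioms is conservative over HA₂ for all sentences, and over PA₂ when classical logic is added. Likewise λC is conservative over extensional higher-order arithmetic for all second-order sentences. The same applies to second-order set theories formulated with symbols for the empty set and ordered pairs.

The guards cannot be dropped at higher orders. By the example in the introduction, λC with the arithmetical axioms refutes unguarded propositional extensionality.

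### 5.2 Finite domains

Let $\mathcal S$ have a single sort $A$. For a second-order sentence $\varphi$, let $\mathrm{Fin}(\varphi)$ be the $\Pi^0_1$ sentence saying that $\varphi$ is true in every full structure with domain $\{0,\dots,n\}$, for every $n$.

**Lemma 5.2.** If $\Vdash_{\lambda P2}\varphi$, then $\mathrm{PA}_2\vdash\mathrm{Fin}(\varphi)$.

*Proof.* By Theorem 4.2, SOL derives $\varphi$ from $\mathsf{Pair}$. In PA₂, interpret $A$ as $\{0,\dots,n\}$ and $U$ as the natural numbers, with the pairing above. Every relation on $\{0,\dots,n\}$ is coded by a number, so the interpreted conclusion is $\mathrm{Fin}(\varphi)$. ∎

**Theorem 5.3 (Inadequacy).** Let $\mathcal S$ consist of one sort $A$ and one constant $0$. For every finite set $\Delta$ of second-order sentences inhabited in λP2, there is a second-order sentence inhabited in λP2 which is not derivable from $\Delta$, even in classical EHOL. In particular, λP2 is not conservative over second-order predicate logic.

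*Proof.* Let $\gamma$ be $\mathrm{Fin}(\bigwedge\Delta)$, and let $\kappa$ be the consistency statement of $\mathrm{PA}+\gamma$. By Lemma 5.2, PA₂ proves $\gamma$. Since PA₂ defines first-order truth and proves PA sound, it also proves $\kappa$.

We use the Matiyasevich–Robinson–Davis–Putnam theorem in its formalized version: every $\Sigma^0_1$ sentence is equivalent in PA to the solvability of a Diophantine equation [11]. Introducing variables for subterms, we obtain a finite system $\mathcal E(\vec x)$ of equations of the forms
$$x=0,\qquad x+1=y,\qquad x+y=z,\qquad x\cdot y=z,$$
such that PA proves that $\kappa$ holds iff $\mathcal E$ has no solution. So PA₂ proves $\mathcal E$ unsolvable, and by the negative translation so does HA₂.

Let $S$ be a binary and $P,M$ ternary predicate variables on $A$. Let $\mathrm{Ar}$ be the conjunction of the universal closures of:

1. $\neg S(x,0)$;
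2. $S(x,z)\wedge S(y,z)\to x=y$;
3. $\exists x.\,S(0,x)$;
4. $\forall X.\ X0\to(\forall x\,y.\ Xx\to S(x,y)\to Xy)\to\forall x.\,Xx$;
5. $P(x,y,z)\to(y=0\wedge z=x)\vee\exists y'z'.\ S(y',y)\wedge S(z',z)\wedge P(x,y',z')$;
6. $M(x,y,z)\to(y=0\wedge z=0)\vee\exists y'w.\ S(y',y)\wedge M(x,y',w)\wedge P(w,x,z)$.

Read $\mathcal E$ with $S,P,M$ as the graphs of successor, addition and multiplication, and put
$$\theta:=\forall S\,P\,M.\ \mathrm{Ar}\to\neg\exists\vec x.\,\mathcal E(\vec x).$$

*The sentence $\theta$ is inhabited.* By Theorem 4.2 we may argue in SOL from $\mathsf{Pair}$. Assume $\mathrm{Ar}$. By clauses 1 and 3, $A$ has two distinct elements, so (P1) refutes $\mathsf{triv}$. Hence $\mathsf{Pair}^\bot$ holds, and the lists of $\mathsf{nil}$'s form a model $\mathbb N$ of HA₂.

Take the least relation between $\mathbb N$ and $A$ which relates $0$ to $0$, and relates $n+1$ to $b$ whenever it relates $n$ to some $a$ with $S(a,b)$. By clause 4, each $a$ is related to some number. By clauses 1 and 2 and induction on $\mathbb N$, that number is unique. Call it $\#a$.

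Then $\#0=0$, and $S(a,b)$ implies $\#b=\#a+1$. By induction on $\#b$, clauses 5 and 6 give
$$P(a,b,d)\to\#d=\#a+\#b,\qquad M(a,b,d)\to\#d=\#a\cdot\#b .$$
A solution of $\mathcal E$ in $A$ would therefore give one in $\mathbb N$, which HA₂ refutes.

*The sentence $\theta$ is not derivable from $\Delta$.* The sentence $\gamma$ is true, so $\mathrm{PA}+\gamma$ is consistent. By Gödel's second incompleteness theorem, it has a model $\mathfrak M$ in which $\kappa$ fails. So $\mathcal E$ has a solution in $\mathfrak M$. Choose $n\ge1$ in $\mathfrak M$ bounding that solution.

Interpret $A$ as the interval $[0,n]$ of $\mathfrak M$. Interpret the predicate types by the full finite hierarchy over $A$, as computed inside $\mathfrak M$. Each term with parameters defines, in $\mathfrak M$, an element of this hierarchy, because PA proves that definable functions between finite sets are coded. We thus have a Henkin model of classical EHOL.

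This model satisfies $\Delta$, because $\mathfrak M\models\gamma$. The graphs of successor, addition and multiplication, restricted to $A$, belong to the model and satisfy $\mathrm{Ar}$. Clause 4 holds by induction in $\mathfrak M$. Since $\mathcal E$ has a solution in $A$, the sentence $\theta$ fails. ∎

For $\Delta=\emptyset$, the proof exhibits a finite theory, $\mathrm{Ar}+\exists\vec x.\,\mathcal E(\vec x)$, which is consistent in classical higher-order logic and inconsistent in λP2. Unlike the Berardi–Geuvers example in the introduction, $\theta$ is true in all full models.

### 5.3 Well-orderable domains

For classical logic over a well-orderable domain, the auxiliary sort can be removed from the description. The whole defect then lies in the finite case.

Keep a single sort $A$. Let $W$ be classical logic together with the sentence "$A$ can be well-ordered", and let $\mathrm{Inf}$ say that $A$ is Dedekind-infinite.

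**Theorem 5.4.** For every second-order sentence $\varphi$,
$$W\Vdash_{\lambda P2}\varphi\iff W,\mathrm{Inf}\vdash_{\rm SOL}\varphi\ \text{ and }\ \mathrm{PA}_2\vdash\mathrm{Fin}(\varphi).$$

*Proof.* Suppose $W\Vdash_{\lambda P2}\varphi$. Lemma 5.2 gives the second condition, since PA₂ proves that finite structures satisfy $W$.

For the first, use Hessenberg's theorem that $A\times A$ is equinumerous with $A$ when $A$ is infinite and well-orderable. Its proof through the canonical ordering of pairs [10] uses only relations on $A$, and so goes through in classical SOL. Hence $W$ and $\mathrm{Inf}$ provide the graph of an injective, non-surjective map $A\times A\to A$. Interpret $U$ as $A$, pairing by this graph, and $\mathsf{nil}$ by an omitted element. Theorem 4.2 then gives $W,\mathrm{Inf}\vdash_{\rm SOL}\varphi$.

Conversely, assume both conditions. By Theorem 4.2 it suffices to derive $\varphi$ from $W$ and $\mathsf{Pair}$. There are three cases.

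* If $\mathrm{Inf}$ holds, use the first condition.
* If $A$ is a singleton, every predicate is equivalent to $\top$ or $\bot$. A finite case analysis derives every sentence true in all one-element structures. This includes $\varphi$, since $\mathrm{Fin}(\varphi)$ is true.
* Otherwise $\mathsf{triv}$ fails, so $U$ contains a model $\mathbb N$ of PA₂. Compare a well-ordering of $A$ with $\mathbb N$. Since $\mathrm{Inf}$ fails, $A$ is in bijection with some $\{0,\dots,n\}$. Transport the structure along this bijection and apply $\mathrm{Fin}(\varphi)$. ∎

## 6. Concluding remarks: from sorts to data types

Identifying sorts with propositions in an impredicative framework adds one logical principle: finite trees over the sorts exist. A theory that can already code such trees is represented faithfully. A theory that cannot may become inconsistent. Since $T$ in Theorem 4.2 is an arbitrary set, the theorem also says exactly what λP2 can infer from second-order sentences certified by an external oracle.

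Two cases remain outside our characterization. We have not axiomatized the *unguarded* higher-order theorems of λC. We have also assumed that sorts are non-empty, since their constants supply the common inhabitant $\bullet$. The negative answer to Geuvers' question holds whether or not empty sorts are allowed. We do not know whether Theorem 4.2 extends to them.
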